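\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Undamped Nonlinear Coherent States in Anharmonic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a harmonic trap, a displaced ground state of the repulsive one-dimensional Gross-Pitaevskii equation oscillates forever without deformation. Anharmonic terms destroy the symmetry responsible for this motion, and simulations then show damping. We prove that undamped packets nevertheless survive. In the potential $x^2(1+\alpha x^2)/2$ with small $\alpha>0$, we construct exact solutions that are periodic up to a phase and stay close to a translated ground state at all times. The interaction need not be weak, and the amplitude may range from order one to $\alpha^{-1/2+\eta}$, for any small $\eta>0$. Away from a closed countable set of resonant couplings, the couplings that must be excluded have measure smaller than any power of $\alpha$. At fixed amplitude the result extends to general smooth perturbations of the trap, under a nondegeneracy condition. The small denominators are controlled through the weak overlap between the packet and the highly excited modes.
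\end{abstract}

\maketitle

\section{Introduction}

In a parabolic potential the center of mass of an interacting gas separates from its internal motion \cite{dobson}. For the Gross-Pitaevskii equation (GPE), this means that any solution can be translated along a classical orbit to produce another one \cite{gpv}. Moulieras, Monastra, Saraceno and Leboeuf \cite{mmsl} called the translates of the ground state \emph{nonlinear coherent states}, and showed that their rigid motion singles out the harmonic potential. They also simulated a packet displaced by a distance $d$ in the potential $x^2(1+\alpha x^2)/2$. The packet sheds matter into high-energy modes and loses amplitude. They found no range of $\alpha d^2$ strictly free of damping, and left open whether the packet always comes to rest in the end.

This raises a basic question: once the trap is anharmonic, can a repulsive condensate perform a large oscillation forever, as a single packet? Reduced models give frequency shifts and couplings among a few collective modes \cite{ott,li}, and such couplings have been invoked to explain measured damping \cite{cassus}. These models omit the highly excited states that absorb the energy. Resonances with those states were recently seen in a numerical continuation of the dipole oscillation to a trap with gain and loss \cite{meng}.

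The rigorous results known to us are of two kinds. For attractive interactions, a self-bound soliton follows a Newtonian orbit in a suitable external potential for long but finite times \cite{fgjs,jfgs,bm}. Results valid for all times concern the nearly linear regime. The closest is that of Pelinovsky and Kevrekidis \cite{pk}, who obtained small periodic oscillations around a small-amplitude dark soliton, allowing a bounded and decaying perturbation of the parabola. Gr\'ebert and Thomann \cite{gt} constructed quasiperiodic solutions for weak nonlinearity and typical bounded perturbations.

Here we answer the question in the affirmative, with no smallness condition on the interaction or on the displacement in oscillator units, and for perturbations that dominate the parabola at large distances. In the quartic trap, $\alpha d^2$ only has to be bounded by an arbitrarily small positive power of $\alpha$. The anharmonic energy $\alpha d^4/2$ may thus be many oscillator quanta. The solutions are coherent states dressed by a small periodic deformation. The precise statement is in Sec.~\ref{result}.

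The difficulty is that harmonics of the oscillation come arbitrarily close to excitation energies of the trap. We use a Newton scheme with Fourier truncations and removal of resonant parameters, as introduced by Craig and Wayne \cite{cw}. The removed set is estimated through monotonicity of eigenvalues, an idea we take from Berti and Bolle \cite{bb}. We also use the fact that a fast particle spends little time inside the packet. This is the local smoothing effect \cite{yz}, and a related decay of eigenfunctions is exploited in Ref.~\cite{gt}. In our problem it plays two roles. It gives monotonicity even though the nonlinearity is large, and it reduces the loss due to small denominators to less than one time derivative. As a result no multiscale analysis is needed, and the proof can be given in full.

\section{Coherent states and excitations of the trap}

\subsection{Periodic solutions of the Gross-Pitaevskii equation}

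In oscillator units the GPE reads
\begin{equation}\label{gpe}
i\partial_t\psi=H\psi+|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+V(x),\qquad V=\tfrac12x^2+\alpha W(x),
\end{equation}
with $0\le\alpha\le1$. The coupling is absorbed into the norm $g=\int|\psi|^2dx$, so that the parameter $\gamma$ of Ref.~\cite{mmsl} is $\sqrt2\,g$. We assume that $W$ is smooth, that each of its derivatives grows at most polynomially, and that $0\le W\le C(1+|x|)^m$ for some $m\ge2$. We write $H_0$ for $H$ at $\alpha=0$. By the min-max principle the eigenvalues of $H$ satisfy $E_n\ge n+\frac12$.

We use the following standard facts. At $\alpha=0$ the energy has a unique positive minimizer $\phi$ for each $g>0$ (the convexity argument of Ref.~\cite{lsy} applies in one dimension). It is an even Schwartz function and solves
\begin{equation}\label{gs}
H_0\phi+\phi^3=\lambda\phi .
\end{equation}
Since $\phi>0$, we have $H_0-\lambda+\phi^2\ge0$, and $B_0=H_0-\lambda+3\phi^2$ is positive and invertible. Hence $\phi$ depends analytically on $\lambda\in(\frac12,\infty)$, and $dg/d\lambda=2\int\phi B_0^{-1}\phi\,dx>0$. We use $g$ and $\lambda$ interchangeably as labels of $\phi$, and define its width by $\sigma^2=g^{-1}\int x^2\phi^2dx$.

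We look for solutions of the form
\[
\psi=e^{-i\mu t}u(\Omega t,x),\qquad u(\theta,x)=\sum_{k\in\mathbb Z}u_k(x)e^{-ik\theta},\qquad u_k\ \text{real}.
\]
Such functions $u$ form a real Hilbert space $\cH$, with product $\langle u,w\rangle=\sum_k\int u_kw_k\,dx$ and norm $\|\cdot\|$. With $K=i\partial_\theta$, Eq.~(\ref{gpe}) becomes
\begin{equation}\label{F}
F(u)\equiv Du+\cN(u)=0,\qquad D=H-\mu-\Omega K,\qquad \cN(u)=|u|^2u .
\end{equation}
In components, $\cN(u)_k=\sum_{k_1-k_2+k_3=k}u_{k_1}u_{k_2}u_{k_3}$. The derivative of $\cN$ is the symmetric operator $Q_uw=2|u|^2w+u^2\bar w$. Let $P_N$ project onto the harmonics $|k|\le N$, and let $\cH_N=P_N\cH$. For bounded $u$, the truncated linearization
\[
L_N(u)=P_N(D+Q_u)P_N
\]
is self-adjoint on $\cH_N$, is bounded below, and has discrete spectrum.

We denote by $\cS$ the elements of $\cH$ that are smooth in $\theta$ with values in the Schwartz space. We also set
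\[
\|f\|_\Sigma^2=\int\big(|f'|^2+(1+x^2)|f|^2\big)dx,\qquad
|u|_j=\sum_k(1+|k|)^j\|u_k\|_\Sigma,\qquad \chi(x)=(1+x^2)^{-1/2}.
\]
Integrating the derivatives of $|f|^2$ and $x|f|^2$ gives
\begin{equation}\label{point}
|f(x)|^2\le C\chi(x)\|f\|_\Sigma^2 .
\end{equation}
In particular $\|u\|_\infty\le C|u|_0$. Throughout, constants $C$ are independent of $\alpha$ and of the Fourier cutoffs.

\subsection{Overlap with highly excited modes}

We first show that a wave of high energy has little weight near the origin. For $f\in L^2\cap H^2_{\rm loc}$, $R\ge1$ and real $E$ with $|E|\ge1$,
\begin{equation}\label{local}
\|\chi f\|\le CR^{-1/2}\|f\|+CR^{1/2}|E|^{-1/2}\,\|\tfrac12f''+Ef\|_{L^2(-R,R)} .
\end{equation}
To see this, call the last norm $Z$. The region $|x|>R/2$ contributes at most $2\|f\|/R$ to the left side.

If $E>0$, variation of constants gives $f=f_1+f_2$ on $[-R,R]$, with $f_1=c_+e^{i\sqrt{2E}x}+c_-e^{-i\sqrt{2E}x}$ and $|f_2|\le CR^{1/2}E^{-1/2}Z$. Since $\int_{-R}^R|f_1|^2\ge R(|c_+|^2+|c_-|^2)$, we have $\sup|f_1|\le CR^{-1/2}\|f\|+C\sup|f_2|$. As $\chi\in L^2$, Eq.~(\ref{local}) follows.

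If $E<0$, take a cutoff $0\le\varrho\le1$ supported in $[-R,R]$, equal to one on $[-R/2,R/2]$, with $|\varrho'|\le2/R$. Pairing $\frac12f''+Ef$ with $\varrho^2f$ gives $|E|\|\varrho f\|^2\le Z\|\varrho f\|+2R^{-2}\|f\|^2$, which again implies Eq.~(\ref{local}).

Now $\frac12f''+Ef=Vf-(H-E)f$, and $V\le CR^m$ on $[-R,R]$. The choice $R=|E|^{1/(2m+2)}$ gives, uniformly in $\alpha$,
\begin{equation}\label{smooth}
\|\chi f\|\le C|E|^{-4\delta}\big(\|f\|+\|(H-E)f\|\big),\qquad \delta\equiv\frac1{16(m+1)} .
\end{equation}

\subsection{Resonances of the Bogoliubov spectrum}\label{bog}

At $\alpha=0$, the phase-space translation
\[
(T_sw)(\theta,x)=e^{-is\sin\theta\,(x-\frac s2\cos\theta)}\,w(\theta,x-s\cos\theta)
\]
is unitary on $\cH$ and commutes with $H_0-K$ and with $\cN$. Thus $U=T_s\phi$ solves Eq.~(\ref{F}) with $\Omega=1$ and $\mu=\lambda$. This is the coherent state of amplitude $s$. Direct computation gives $\langle U,KU\rangle=gs^2/2$.

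The linearization $\cL=H_0-\lambda-K+Q_U$ annihilates the nonzero function $e_0=\partial_sU$. The operator $T_s^{-1}\cL T_s$ acts as $B_0$ on $w_0$, and on each pair $(w_k,w_{-k})$, $k\ge1$, as
\[
B_k=\begin{pmatrix}H_0-\lambda-k&0\\0&H_0-\lambda+k\end{pmatrix}+\phi^2\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
A null vector of $B_k$ is a Bogoliubov mode of frequency $k$. The function $e_0$ corresponds to the dipole mode, which is a null vector of $B_1$. We call $\lambda$, or the corresponding $g$, \emph{nonresonant} if
\[
\lambda\notin\tfrac12+\mathbb Z,\qquad \dim\ker B_1=1,\qquad \ker B_k=0\quad(k\ge2).
\]
Let us show that the resonant values form a closed countable subset of $(\frac12,\infty)$.

Consider first large $k$, with $\lambda$ in a compact set disjoint from $\frac12+\mathbb Z$. The first matrix in $B_k$, call it $B_k^0$, has a uniformly bounded inverse. Equation~(\ref{smooth}) then gives
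\[
\|B_k^0w\|\le\|B_kw\|+C\|\chi w\|\le\|B_kw\|+Ck^{-4\delta}\|B_k^0w\| .
\]
Hence $B_k^{-1}$ exists and is uniformly bounded for all large $k$.

For fixed $k$, $B_k$ is an analytic self-adjoint family in $\lambda$ with compact resolvent. Its eigenvalues can be labeled as analytic functions \cite{kato}, so $\dim\ker B_k$ takes its minimum value outside a discrete set. To find that minimum, let $g\to0$, and let $\xi_k$ be the Hermite functions. Then $\phi/\sqrt g\to\xi_0$ in $\Sigma$, and $\lambda-\frac12=g\int\xi_0^4+o(g)$. Exactly one eigenvalue of $B_k$ is near zero, and it equals
\[
g\Big(2\int\xi_0^2\xi_k^2-\int\xi_0^4\Big)+o(g)=\frac g{\sqrt{2\pi}}\Big[\frac2{4^k}\binom{2k}{k}-1\Big]+o(g).
\]
Here we used $\sum_kt^k\int\xi_0^2\xi_k^2=[2\pi(1-t)]^{-1/2}$, which follows from Mehler's formula. The bracket is negative for $k\ge2$. The minimum dimension is therefore one for $k=1$ and zero for $k\ge2$. Resonant values can thus accumulate only at half-integers, which proves the claim.

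On a compact interval of nonresonant $\lambda$ we obtain the following solvability property. For every $f\in\cS$ there are unique $w\in\cS$ and $c\in\mathbb R$ such that
\begin{equation}\label{solve}
\cL w+f=c\,e_0,\qquad\langle w,e_0\rangle=0,\qquad\text{and then}\quad c=\langle f,e_0\rangle/\|e_0\|^2 .
\end{equation}
Indeed, after conjugation by $T_s$ one solves block by block. The uniform bound on $B_k^{-1}$ shows that $\|w_k\|$ decays faster than any power of $k$. The equation expresses $H_0w_k$ through $kw_k$, $w_k$, $\phi^2w_{\pm k}$ and the data, so by induction the same is true of every $\|H_0^jw_k\|$. Derivatives in $\lambda$ obey equations of the same form. Hence $w$ depends smoothly on $(s,\lambda)$ in $\cS$ when $f$ does.

\section{Wavepackets in an anharmonic potential}

\subsection{The moving frame}\label{frame}

Let $q(\theta)$ be smooth, even and $2\pi$-periodic. Put $\ell=\frac12\Omega^2q'^2-V(q)$, let $\bar\ell$ be its mean, and define the odd periodic function $S$ by $\Omega S'=\ell-\bar\ell$. The map
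\[
(\cT v)(\theta,x)=e^{iS+i\Omega q'(x-q)}\,v(\theta,x-q)
\]
is unitary on $\cH$. With $\mu=\lambda-\bar\ell$ and $y=x-q$, substitution gives $F(\cT v)=\cT\widetilde F(v)$, where
\begin{gather}
\widetilde F(v)=(H_0-\lambda-K)v+\beta(\widetilde W-\nu K)v+\cN(v),\label{moving}\\
\Omega=1+\beta\nu,\qquad \beta\widetilde W(\theta,y)=V(q+y)-V(q)+\Omega^2q''y-\tfrac12y^2 .\nonumber
\end{gather}
The small parameter $\beta$ is specified below. At $\beta=0$ every $U=T_s\phi$ solves $\widetilde F=0$. By Eq.~(\ref{solve}), the first-order correction exists when
\begin{equation}\label{mel}
\cM(s)\equiv\frac2g\langle(\widetilde W-\nu K)U,e_0\rangle
=\frac{\partial}{\partial s}\int_0^{2\pi}\!\frac{d\theta}{2\pi g}\int\widetilde W(\theta,y+s\cos\theta)\,\phi^2(y)\,dy-\nu s
\end{equation}
vanishes, with $\widetilde W$ and $\nu$ evaluated at $\beta=0$. We fix a compact interval $J$ of nonresonant couplings and consider two cases.

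\emph{(a) The quartic trap.} Let $W=x^4/2$. Fix $0<\eta<\frac12$ and $A_0>2\max_J\sigma$, and take any $A$ with
\begin{equation}\label{range}
A_0\le A\le\alpha^{-1/2+\eta}.
\end{equation}
Let $q(\Omega t)$ be the classical orbit in $V$ that starts at rest at $x=A$, with $\Omega$ its frequency. Set $\beta=\alpha A^2$ and $b=1/A$. Then $\hat q=q/A$ solves $\Omega^2\hat q''+\hat q+2\beta\hat q^3=0$. Both $\hat q=\cos\theta+O(\beta)$ and $\nu=\frac34+O(\beta)$ are smooth in $\beta$, and
\[
\widetilde W=3\hat q^2y^2+2b\,\hat q\,y^3+\tfrac12b^2y^4 .
\]
We regard $\beta$ and $b\in[0,1/A_0]$ as independent parameters in Eq.~(\ref{moving}). This makes all estimates uniform in $A$. Equation~(\ref{mel}) gives
\[
\cM(s)=\tfrac34(1+bs)(2s+bs^2+4b\sigma^2).
\]
This function has the zero
\begin{equation}\label{zero}
s(g)=-\frac{4b\sigma^2}{1+\sqrt{1-4b^2\sigma^2}}=\sqrt{A^2-4\sigma^2}-A ,
\end{equation}
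at which $\partial_s\cM=\frac32(1-4b^2\sigma^2)$ is bounded away from zero.

\emph{(b) A general perturbation.} Let $W$ be arbitrary within our assumptions. Take $q=0$, $\beta=\alpha$ and a fixed real $\nu$, so that $\widetilde W=W-W(0)$. We assume that $\cM$ has a simple zero $s(g)>0$, smooth in $g\in J$. This says that the first-order frequency shift of a packet of amplitude $s$ equals $\alpha\nu$ and has nonzero derivative in $s$. In this case we put $\eta=\frac12$.

In both cases $\alpha/C\le\beta\le\alpha^{2\eta}$. Each derivative of $q$ is $O(\alpha^{-1/2})$, while $\mu$ and each derivative of $S$ are $O(\alpha^{-1})$. It will be important that $\Omega$, $\bar\ell$ and $\cT$ do not depend on $\lambda$.

\subsection{Undamped oscillations}\label{result}

The calculation above suggests a packet centered at
\[
X(t)=q(\Omega t)+s(g)\cos\Omega t .
\]
Our main result is that an exact solution of this kind exists.

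\medskip
\noindent\textbf{Theorem.} \emph{Consider case (a) or (b), and let $\tau>0$. There are $\alpha_0>0$ and $C$ with the following property. For every $0<\alpha<\alpha_0$, and in case (a) for every $A$ in the range (\ref{range}), there is a closed set $\mathcal G\subset J$ whose complement in $J$ has measure at most $\alpha^\tau$. For each $g\in\mathcal G$, Eq.~(\ref{gpe}) has a smooth solution with $\int|\psi|^2dx=g$ which is periodic up to a constant phase, with period $2\pi/\Omega$, and satisfies}
\begin{equation}\label{main}
\psi(x,t)=e^{i\vartheta(t)+i\dot X(t)(x-X(t))}\,\big[\phi+R(t)\big]\big(x-X(t)\big),\qquad
\sup_{t\in\mathbb R}\|R(t)\|_\Sigma\le C\beta .
\end{equation}
\emph{Here $\vartheta$ is real and $\phi$ is the harmonic ground state at coupling $g$.}
\medskip

In particular, the center of mass is $\langle x\rangle(t)=X(t)+O(\beta)$ at all times. In the quartic trap, the amplitude $d=X(0)$ and the frequency are
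\[
d=\sqrt{A^2-4\sigma^2},\qquad \Omega=1+\tfrac34\alpha\,(d^2+4\sigma^2)+O(\beta^2).
\]
The first-order shift agrees with the one implied by the variational equations of Ref.~\cite{li}, with the Gaussian width replaced by the exact one. The fluidity factor of Ref.~\cite{mmsl} is the long-time average of $2(\langle x\rangle/d)^2$, and vanishes for a fully damped packet. Since $X=d\cos\Omega t+O(\beta d)$, it equals $1+O(\beta)$ for our solutions.

The rest of this section and the next one contain the proof. We fix a compact interval $I$ of nonresonant $\lambda$ whose image under $g(\lambda)$ contains $J$ in its interior, and on which the zero $s$ remains simple. All estimates are uniform on $I$.

\subsection{Perturbation series}

Fix an integer $r\ge2$, and leave $s$ free for the moment. We look for $v=U+\sum_{j=1}^r\beta^jv_j$ and $c=\sum_{j=1}^r\beta^jc_j$ such that
\begin{equation}\label{series}
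\widetilde F(v)=c\,e_0+O(\beta^{r+1}).
\end{equation}
At order $j$ this reads $\cL v_j+f_j=c_je_0$, where $f_j\in\cS$ is determined by the lower orders. Equation~(\ref{solve}) solves it. The remainder estimate holds in every seminorm of $\cS$, and also after differentiation in $s$ and $\lambda$.

Since $f_1=(\widetilde W-\nu K)U$ at $\beta=0$, we have $c_1=g\cM/(2\|e_0\|^2)$. By the implicit function theorem, $c/\beta$ vanishes at a point $s(g)+O(\beta)$ that depends smoothly on $\lambda$. We evaluate Eq.~(\ref{series}) and its $s$ derivative at that point. With $e=\partial_sv$, this gives
\begin{equation}\label{approx}
v=U+O(\beta),\qquad \widetilde F(v)=O(\beta^r),\qquad \widetilde F'(v)e=\beta\kappa\,e_0+O(\beta^2).
\end{equation}
From now on $U$, $e_0$, $\cL$ and $\kappa=\partial_sc_1$ are taken at $s=s(g)$. The number $\kappa$ is bounded away from zero. The functions $e$ and $v$, and the $\lambda$ derivatives of $v$, are bounded in $\cS$.

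In the laboratory frame the approximate solution is $u^*=\cT v$. Each derivative or factor $x$ applied to $\cT f$, with $f\in\cS$, costs at most $C/\alpha$. Therefore
\begin{equation}\label{lab}
\|K\cT f\|\le C\alpha^{-1},\qquad |\cT f|_j\le C_j\alpha^{-j-2},\qquad |\cT f(\theta,x)|\le C\chi(x-q(\theta)),
\end{equation}
uniformly for $f$ in bounded subsets of $\cS$.

\section{Construction of the exact solution}

\subsection{Delocalization of the resonant modes}\label{deloc}

We first show that a mode with a very small denominator lives almost entirely outside the packet. Suppose that
\begin{equation}\label{near}
u=u^*+z,\quad |z|_0\le\alpha^2,\quad N\ge\alpha^{-4},\quad w\in\cH_N,\quad\|w\|=1,\quad\|L_N(u)w\|\le\alpha^2 ,
\end{equation}
and put $\tilde w=\cT^{-1}w$. We claim that, uniformly under these conditions,
\begin{equation}\label{spread}
\|\chi\tilde w\|\to0\qquad\text{as }\alpha\to0 .
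\end{equation}
It suffices to prove this along sequences with $\alpha\to0$ for which $\lambda$ (and $b$) converge and $\tilde w$ has a weak limit $w_*$.

For $f$ in a bounded subset of $\cS$, Eqs.~(\ref{lab}) and (\ref{near}) give
\begin{equation}\label{test}
\langle\tilde w,\widetilde F'(v)f\rangle=\langle L_N(u)w,P_N\cT f\rangle+\langle w,Q_u(1-P_N)\cT f\rangle+\langle w,(Q_{u^*}-Q_u)\cT f\rangle=O(\alpha^2).
\end{equation}
For fixed $f$, the limit is $\langle w_*,\cL f\rangle=0$. For $f=e$, Eq.~(\ref{approx}) gives $\beta\kappa\langle\tilde w,e_0\rangle=O(\beta^2)$, and so $\langle w_*,e_0\rangle=0$. By Eq.~(\ref{solve}), $w_*$ is then orthogonal to all of $\cS$. Hence $w_*=0$.

Next, $Dw=L_N(u)w-P_NQ_uw$ is bounded in $\cH$. In the moving frame this says that $(H_0-\lambda+\beta\widetilde W-\Omega K)\tilde w$ is bounded. The potential in this operator is uniformly bounded on $|y|\le R$, so
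\[
\sum_k\|\tfrac12\tilde w_k''+\Omega k\tilde w_k\|^2_{L^2(-R,R)}\le C_R .
\]
For fixed $k$, $\tilde w_k$ is thus bounded in $L^2\cap H^2_{\rm loc}$ and tends weakly to zero. By local compactness, $\|\chi\tilde w_k\|\to0$. For the high harmonics, Eq.~(\ref{local}) gives
\[
\|\chi(1-P_M)\tilde w\|\le CR^{-1/2}+C_RM^{-1/2}.
\]
Letting $\alpha\to0$, then $M\to\infty$, then $R\to\infty$ proves Eq.~(\ref{spread}).

\subsection{Size of the resonant set}

Let $z(\lambda)$ be defined on all of $I$, with
\begin{equation}\label{lip}
|z(\lambda)|_0\le\alpha^2,\qquad|z(\lambda)-z(\lambda')|_0\le\alpha^2|\lambda-\lambda'| .
\end{equation}
Let $N\ge\alpha^{-4}$ and $u=u^*+z$. Denote by $\Lambda_j(\lambda)$ the eigenvalues of $L_N(u)$ in increasing order. They are Lipschitz functions. When $\lambda$ increases by $t$, the operator changes by $-t+P_N\Delta QP_N$, where $\Delta Q$ is the change of $Q_u$. By Eq.~(\ref{lab}), $u$ changes by at most $C|t|$ pointwise and $|u|\le C[\chi(x-q)+\alpha^2]$. Hence
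\[
\|\Delta Q\,w\|\le C|t|\big(\|\chi\cT^{-1}w\|+\alpha^2\|w\|\big).
\]

Suppose that $|\Lambda_j(\lambda)|<\alpha^2$, and let $\Pi$ project onto the corresponding eigenspace. For small $\alpha$, Eq.~(\ref{spread}) gives $\|\Pi\Delta Q\Pi\|\le|t|/2$. By degenerate perturbation theory, $\Lambda_j(\lambda+t)-\Lambda_j(\lambda)$ is an eigenvalue of $-t+\Pi\Delta Q\Pi$ on this eigenspace, up to $O(t^2)$. Therefore $d\Lambda_j/d\lambda\le-\frac12$ almost everywhere on the set where $|\Lambda_j|<\alpha^2$. An eigenvalue can cross this window only downwards. It follows that $|\Lambda_j|\le N^{-1-\delta}$ only on an interval of length at most $4N^{-1-\delta}$.

It remains to count the indices $j$ that can contribute. Let $\mu_1$ be the value of $\mu$ at one point of $I$. By the min-max principle, $\Lambda_j(\lambda)$ is within $C$ of the $j$th smallest of the numbers $E_n-\mu_1-\Omega k$, $|k|\le N$. Such a number lies in $[-C,C]$ only if $n\le C'N$, and for each $n$ this happens for a bounded number of $k$. Thus $O(N)$ indices contribute, and
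\begin{equation}\label{measure}
\big|\{\lambda\in I:\ \|L_N(u^*+z)^{-1}\|>N^{1+\delta}\}\big|\le CN^{-\delta}.
\end{equation}
The norm is understood to be infinite when the inverse does not exist.

\subsection{Decay of the high harmonics}\label{tails}

The bound $N^{1+\delta}$ costs slightly more than one time derivative. Equation~(\ref{smooth}) recovers $N^{-4\delta}$, which brings the cost below one. We now show that this forces truncated solutions to be very accurate. Let $\frac12\le\Omega\le2$ and $|\mu|\le N^{1/2}$, and suppose that $u\in\cH_N$ satisfies
\begin{equation}\label{gal}
P_NF(u)=0,\qquad|u|_1\le N^{\delta/2},\qquad\|L_N(u)^{-1}\|\le4N^{1+\delta}.
\end{equation}
We claim that, with constants depending only on $j$ and $W$,
\begin{equation}\label{res}
\|F(u)\|\le C_jN^{-j}\qquad\text{for every }j .
\end{equation}

Define the weighted tail $\Theta(M)=\|\chi(1-P_M)u\|$. We have $F(u)=(1-P_N)\cN(u)$, and each term of this expression contains a harmonic with $|k_i|>N/3$. We estimate that factor in $L^2$ with the weight $\chi$, and the other two by Eq.~(\ref{point}). Young's inequality for the sum over harmonics gives
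\begin{equation}\label{Ftail}
\|F(u)\|\le C|u|_0^2\,\Theta(N/3).
\end{equation}

To estimate $\Theta$ we use an elementary form of Bony's paralinearization \cite{bony}. Let $4N^{1/2}\le M\le N$. Let $\zeta(k)$ be even, zero for $|k|\le M$, one for $|k|\ge2M$, and linear in between. Put $w_k=\zeta(k)u_k$. Multiplying the $k$th component of $P_NF(u)=0$ by $\zeta(k)$ gives $L_N(u)w=P_N\rho$, with
\[
\rho_k=\sum_{k_1-k_2+k_3=k}\big[\zeta(k_1)+\zeta(k_2)+\zeta(k_3)-\zeta(k)\big]u_{k_1}u_{k_2}u_{k_3}.
\]
The bracket vanishes unless some $|k_i|>M/3$. Call the other two indices $k'$ and $k''$. Since $\zeta$ is even, vanishes at zero and has Lipschitz constant $1/M$, the bracket is at most $2(|k'|+|k''|)/M$ in absolute value. The argument used for Eq.~(\ref{Ftail}) now yields
\[
\|\rho\|\le CM^{-1}|u|_0|u|_1\Theta(M/3)\le CN^\delta M^{-1}\Theta(M/3).
\]

From Eq.~(\ref{gal}) and $\|Q_u\|\le CN^\delta$ we get $\|w\|+\|Dw\|\le CN^{1+2\delta}\|\rho\|$. All harmonics of $w$ have $|\mu+\Omega k|\ge M/4$. Applying Eq.~(\ref{smooth}) to each of them gives
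\begin{equation}\label{contract}
\Theta(2M)\le\|\chi w\|\le CM^{-4\delta}N^{1+2\delta}\|\rho\|\le C\Big(\frac NM\Big)^{1+4\delta}N^{-\delta}\,\Theta(M/3).
\end{equation}
For any fixed $l$ and large $N$, we may apply this inequality $l$ times, starting from $2M=N/3$. The last tail is at most $|u|_0$, so $\Theta(N/3)\le C_lN^{-l\delta}|u|_0$. For the remaining, bounded values of $N$ the same holds after enlarging $C_l$. Together with Eq.~(\ref{Ftail}), this proves Eq.~(\ref{res}).

\subsection{Convergence of the iteration}

We now choose the parameters. Set
\[
p=(\tau+7)/\delta,\qquad N_0=\lceil\alpha^{-p}\rceil,\qquad N_n=2^nN_0 .
\]
Then fix the order $r$ of the perturbation series so that $2\eta r\ge24p$. Finally take $\alpha$ small.

We construct closed sets $I=G_0\supset G_1\supset\cdots$ and functions
\[
u^{(n)}=u^*+h_0+\cdots+h_n\in\cH_{N_n}
\]
in the domain of $D$. The function $u^{(n)}$ is smooth in $\lambda$ on $O_n=\{\lambda\in I:{\rm dist}(\lambda,G_n)<N_n^{-2}\}$, and satisfies there
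\begin{equation}\label{ind}
|h_n|_1\le N_n^{-18},\qquad|\partial_\lambda h_n|_1\le N_n^{-1},\qquad|\partial_\lambda^2u^{(n)}|_1\le N_n^{13},\qquad\|F(u^{(n)})\|\le N_n^{-23}.
\end{equation}
By Eq.~(\ref{lab}), these bounds at all levels up to $n$ imply that $u^{(n)}$ and $\partial_\lambda u^{(n)}$ are bounded pointwise by a constant, and that $|u^{(n)}|_1\le C\alpha^{-3}\le N_0^{\delta/2}$.

We start from $u^{(0)}=P_{N_0}u^*$. Equation~(\ref{lab}) with $j=25$ bounds $|h_0|_1$ and $|\partial_\lambda h_0|_1$ by $C\alpha^{-27}N_0^{-24}$. Moreover
\[
F(u^{(0)})=P_{N_0}F(u^*)+\big[\cN(u^{(0)})-\cN(u^*)\big]+(1-P_{N_0})\cT\cN(v)
\]
has norm at most $C\beta^r+C\alpha^{-27}N_0^{-24}$. Since $p>27$, Eq.~(\ref{ind}) holds for $n=0$. Assume now that it holds up to level $n$, and write $N=N_{n+1}$.

\emph{Removal of resonances.} On $G_j$, the function $h_j$ has Lipschitz constant at most $N_j^{-1}$ in $|\cdot|_1$. For points closer than $N_j^{-2}$ this follows from the bound on its derivative, and otherwise from the bound on its size. Hence $z=u^{(n)}-u^*$, restricted to $G_n$, has size and Lipschitz constant at most $2/N_0$. We extend it to $I$, linearly across the gaps of $G_n$ and by constants at the ends. The extension satisfies Eq.~(\ref{lip}). By Eq.~(\ref{measure}), the closed set
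\[
G_{n+1}=\{\lambda\in G_n:\ \|L_N(u^{(n)})^{-1}\|\le N^{1+\delta}\}
\]
satisfies $|G_n\setminus G_{n+1}|\le CN^{-\delta}$. Moving from $G_{n+1}$ to a point of $O_{n+1}$ changes the operator by at most $CN^{-2}$. The inverse is therefore bounded by $2N^{1+\delta}$ on $O_{n+1}$.

\emph{The correction.} For $w\in\cH_N$ we have $\|w_k\|_\Sigma^2\le C\int w_kHw_k\,dx\le CN(\|w_k\|^2+\|(Dw)_k\|^2)$. Hence $|w|_1\le CN^2(\|w\|+\|Dw\|)$. Whenever $\|u\|_\infty\le C$ and $\|L_N(u)^{-1}\|\le4N^{1+\delta}$, it follows that
\begin{equation}\label{inv}
|L_N(u)^{-1}f|_1\le N^4\|f\| .
\end{equation}
For $h\in\cH_N$, the equation $P_NF(u^{(n)}+h)=0$ is equivalent to
\[
h=-L_N(u^{(n)})^{-1}P_N\big[F(u^{(n)})+\cN(u^{(n)}+h)-\cN(u^{(n)})-Q_{u^{(n)}}h\big].
\]
On the ball $|h|_1\le N^{-18}$, the right side has norm at most $N^4(2^{23}N^{-23}+CN^{-36})$ and Lipschitz constant at most $CN^{-14}$. It is a contraction of that ball. Its fixed point $h_{n+1}$ is smooth in $\lambda\in O_{n+1}$, and
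\begin{equation}\label{step}
|h_{n+1}|_1\le2N^4\|F(u^{(n)})\| .
\end{equation}
The function $u^{(n+1)}=u^{(n)}+h_{n+1}$ satisfies Eq.~(\ref{gal}). Equation~(\ref{res}) with $j=24$ then gives $\|F(u^{(n+1)})\|\le N^{-23}$.

\emph{Dependence on $\lambda$.} Write $u=u^{(n+1)}$. Differentiating $P_NF(u)=0$ gives
\[
L_N(u)\,\partial_\lambda u=u,\qquad L_N(u)\,\partial_\lambda^2u=2\partial_\lambda u-P_N\cN''(u)[\partial_\lambda u,\partial_\lambda u].
\]
By Eq.~(\ref{inv}), $|\partial_\lambda u|_1\le CN^4$ and $|\partial_\lambda^2u|_1\le CN^{12}\le N^{13}$. Thus $|\partial_\lambda^2h_{n+1}|_1\le2N^{13}$. Every point of $O_{n+1}$ is an endpoint of a segment of length $t=N^{-15}$ contained in $O_{n+1}$. Taylor's formula on that segment gives
\[
|\partial_\lambda h_{n+1}|_1\le2N^{-18}/t+tN^{13}\le N^{-1}.
\]
This completes the induction.

\emph{The limit.} The closed set $G=\bigcap_nG_n$ satisfies
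\[
|I\setminus G|\le C\sum_nN_n^{-\delta}\le C\alpha^{\tau+7}.
\]
For $\lambda\in G$, Eqs.~(\ref{res}) and (\ref{step}) show that $|h_n|_1$ decays faster than any power of $N_n$. Since $h_n\in\cH_{N_n}$ for $n\ge1$, the sequence $u^{(n)}$ converges in every norm $|\cdot|_j$ to a function $u=u^*+z$, with $|z|_1\le2N_0^{-18}$. The operator $D$ is closed and $F(u^{(n)})\to0$, so $F(u)=0$. The function $u$ is smooth in $\theta$ with values in $\Sigma$, and the equation then makes it smooth in $x$. Thus $\psi=e^{-i\mu t}u(\Omega t,x)$ is an exact solution of the GPE, with $\int|\psi|^2dx=\|u\|^2$.

It remains to prescribe the coupling. Extend $z$ from $G$ to $I$ as before, and let $\tilde g(\lambda)=\|u^*+z\|^2$. This function has a bounded Lipschitz constant and equals $g(\lambda)+O(\beta)$, so its range contains $J$. The closed set $\mathcal G=J\cap\tilde g(G)$ therefore satisfies
\[
|J\setminus\mathcal G|\le|\tilde g(I\setminus G)|\le C\alpha^{\tau+7}\le\alpha^\tau .
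\]
Uniformly in $\theta$ we have $\|\cT^{-1}z\|_\Sigma\le C\alpha^{-1/2}|z|_0\le\alpha$. Hence $\cT^{-1}u=T_s\phi+O(\beta)$ in $\Sigma$, and this remains true when $\phi$ and $s$ are evaluated at the coupling $\tilde g(\lambda)$. Up to a phase, $\cT T_s$ is the phase-space translation by $(X,\dot X+O(\beta))$. This gives Eq.~(\ref{main}) and proves the theorem.

In the quartic trap one may also fix the coupling and exclude amplitudes. The conditions defining $G_n$ are closed in $(A,\lambda)$, and the iterates are jointly continuous on these sets and converge uniformly. The set of admissible pairs $(A,g)$ is therefore compact. Apply the theorem with exponent $2\tau+1$. By Fubini's theorem the excluded pairs have area at most $\alpha^{2\tau}$. Consequently, for all $g\in J$ outside a set of measure $\alpha^\tau$, the solution (\ref{main}) exists for all $A$ in the range (\ref{range}) outside a set of measure $\alpha^\tau$.

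\section{Concluding remarks}

Rigid motion of the ground state requires a parabolic trap, but permanent coherent oscillation does not. In a weakly anharmonic trap the nonlinear coherent states continue into exact undamped solutions for all but a very small set of parameters. Their shape differs from the harmonic ground state by $O(\beta)$ at all times. The repulsion may be strong, and in the quartic trap the amplitude may come within any power of $\alpha$ of the scale $\alpha^{-1/2}$ at which the two terms of the potential are equal. Case (b) also covers asymmetric traps and weak smooth obstacles or lattices, whenever its nondegeneracy condition holds.

Complete damping is therefore not the fate of every packet close to a displaced ground state. Our initial states include a specific small deformation, however, and we do not prove that they are stable. The infinite-time behavior of the undeformed initial state simulated in Ref.~\cite{mmsl} remains open. The threshold $\alpha_0$ comes in part from a compactness argument and is not explicit, so we make no claim about the particular parameters of those simulations.

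The method stops short of $\beta$ of order one, where the perturbation series gives no starting point. It is also specific to one dimension. In higher dimensions the level count behind Eq.~(\ref{measure}) grows faster than $N$, and the gain in Eq.~(\ref{smooth}) no longer compensates for it.

\begin{thebibliography}{99}
\bibitem{dobson} J. F. Dobson, Phys. Rev. Lett. \textbf{73}, 2244 (1994).
\bibitem{gpv} J. J. Garc\'{\i}a-Ripoll, V. M. P\'erez-Garc\'{\i}a, and V. Vekslerchik, Phys. Rev. E \textbf{64}, 056602 (2001); arXiv:cond-mat/0106487.
\bibitem{mmsl} S. Moulieras, A. G. Monastra, M. Saraceno, and P. Leboeuf, \emph{Wavepacket dynamics in nonlinear Schr\"odinger equations}, arXiv:1107.0259.
\bibitem{ott} H. Ott \emph{et al.}, \emph{Dynamics of a Bose-Einstein condensate in an anharmonic trap}, arXiv:cond-mat/0212193.
\bibitem{li} G.-Q. Li, L.-B. Fu, J.-K. Xue, X.-Z. Chen, and J. Liu, \emph{Collective excitations of a Bose-Einstein condensate in an anharmonic trap}, arXiv:cond-mat/0607361.
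\bibitem{cassus} M. Cassus \emph{et al.}, \emph{From harmonic to sound-like oscillations in a quantum gas confined in a gravity compensated shell trap}, arXiv:2609.24738.
\bibitem{meng} G. Meng and M. Zhao, \emph{Interaction-induced period shift of the Kohn oscillation in a parity-time-symmetric harmonic trap}, arXiv:2610.02984.
\bibitem{fgjs} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, \emph{Solitary wave dynamics in an external potential}, arXiv:math-ph/0309053.
\bibitem{jfgs} B. L. G. Jonsson, J. Fr\"ohlich, S. Gustafson, and I. M. Sigal, \emph{Long time motion of NLS solitary waves in a confining potential}, arXiv:math-ph/0503009.
\bibitem{bm} D. Bambusi and A. Maspero, \emph{Freezing of energy of a soliton in an external potential}, arXiv:1503.08608.
\bibitem{pk} D. E. Pelinovsky and P. G. Kevrekidis, \emph{Periodic oscillations of dark solitons in parabolic potentials}, Contemp. Math. \textbf{473}, 159 (2008); an earlier version is arXiv:0705.1016.
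\bibitem{gt} B. Gr\'ebert and L. Thomann, \emph{KAM for the quantum harmonic oscillator}, arXiv:1003.2793.
\bibitem{cw} W. Craig and C. E. Wayne, Commun. Pure Appl. Math. \textbf{46}, 1409 (1993).
\bibitem{bb} M. Berti and P. Bolle, \emph{Quasi-periodic solutions with Sobolev regularity of NLS on $\mathbb T^d$ with a multiplicative potential}, arXiv:1012.1427.
\bibitem{yz} K. Yajima and G. Zhang, Commun. Math. Phys. \textbf{221}, 573 (2001).
\bibitem{lsy} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap. VII.
\bibitem{bony} J.-M. Bony, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{14}, 209 (1981).
\end{thebibliography}

\end{document}
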